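\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wdt}{wd}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
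\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\numberwithin{equation}{section}

\begin{document}

\title[The bundle of quadrics of a general cover]
{The bundle of quadrics of a general cover of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the syzygy bundles in the relative canonical resolution of a general cover of $\bP^1$ of degree $k$ and genus $g$. We compute the splitting type of the first one, the bundle of quadrics, for all $k\geq 4$ and $g\geq 2$. In particular, we decide exactly when it is balanced. We also prove, in every genus, a bound on the splitting types of all the syzygy bundles which contains the one conjectured by Bopp and Hoff. Both results are obtained by degeneration to reducible nodal curves.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f\colon C\to \bP^1$ be a cover of degree $k\geq 4$, where $C$ is a smooth complex projective curve of genus $g$. The curve embeds canonically in a $\bP^{k-2}$-bundle $\bP(\cE)$ over $\bP^1$. Schreyer \cite{Sch86}, and in greater generality Casnati and Ekedahl \cite{CE96}, showed that its equations and their syzygies are governed by vector bundles $N_1,\dots,N_{k-3}$ on $\bP^1$, which appear in the \emph{relative canonical resolution} of $C$. The first one is the \emph{bundle of quadrics}
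$$N_1=\ker\big(\Sym^2\cE\to f_*\omega_f^{\otimes 2}\big).$$
The splitting types of these bundles are the basic discrete invariants of a cover. They stratify the Hurwitz space and, when the generic splitting type is known, they can be used to construct effective divisors on it (see \cite{DP18}).
\medskip

The \emph{width} $\wdt(N)$ of a bundle $N=\bigoplus\cO(n_l)$ on $\bP^1$ is $\max n_l-\min n_l$, and $N$ is \emph{balanced} if $\wdt(N)\leq 1$. For a general cover $\cE$ is balanced (see \cite{Bal89}), but the $N_i$ need not be. Deciding when they are is part of a problem posed by Castryck, Vermeulen and Zhao in \cite{CVZ}. Let $\rho=2k-g-2$ be the Brill--Noether number of the pencil. The published results closest to ours are the following.

\begin{theorem*}[Bujokas--Patel \cite{BP}, Bopp--Hoff \cite{BH15}]
Consider a general cover of degree $k$ and genus $g$.
\begin{enumerate}[(a)]
\item If $g\geq (k-2)^2$, then $N_1$ is balanced. If $g\equiv 1 \pmod k$, then all the $N_i$ are balanced.
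\item If $\rho\geq 0$ and $g>k+1$, then $N_1$ is unbalanced if and only if $\rho>0$ and $(k-\rho-\frac72)^2-2k+\frac{23}{4}>0$.
\end{enumerate}
\end{theorem*}

For large $k$, this leaves out most of the genera between $2k-2$ and $(k-2)^2$. On the basis of computer experiments, Bopp and Hoff conjectured that $N_1$ is balanced whenever $\rho\leq 0$, and that in the range of (b) the higher bundles satisfy
$$\wdt(N_i)\leq \min\{i+1,\ g-k-1\}$$
(see \cite[Section 4]{BH15} and also \cite{BH18}).
\medskip

Our first main result determines the generic bundle of quadrics completely. Its rank is $k(k-3)/2$ and its degree is $(k-3)(g+k-1)$, so there is nothing more to compute when it is balanced.

\begin{theorem*}[Theorem \ref{THM:main}]
Let $k\geq 4$ and $g\geq 2$, and write $g=q(k-1)+a$ with $0\leq a\leq k-2$. The bundle $N_1$ of a general cover of degree $k$ and genus $g$ is unbalanced if and only if
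$$a\geq 4\qquad\mbox{and}\qquad \binom{a-2}{2}>q(k-3).$$
In this case $N_1\simeq \cO(2q+2)^{m_0}\oplus\cO(2q+3)^{m_1}\oplus\cO(2q+4)^{m_2}$, where
$$m_0=\binom{k-a}{2},\qquad m_2=\binom{a-2}{2}-q(k-3),\qquad m_1=\frac{k(k-3)}{2}-m_0-m_2.$$
\end{theorem*}

It follows that $N_1$ is balanced for $g\geq (\lfloor k/2\rfloor-2)(k-1)$, and that this bound is optimal for $k\geq 6$. Moreover, balancedness throughout the range $\rho\leq 0$ holds for $k\leq 9$ and fails for every $k\geq 10$ (see Corollary \ref{COR:threshold}). The unbalanced cases are forced by a dimension count. The substance of the theorem is that this count is always exact.
\medskip

Our second main result proves the conjectured inequality for the higher bundles and extends it to all genera.

\begin{theorem*}[Theorem \ref{THM:width}]
Let $k\geq 4$, and let $r\in\{0,\dots,k-1\}$ be the residue of $g-1$ modulo $k$. For a general cover of degree $k$ and genus $g$, and for $1\leq i\leq k-3$, we have
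$$\wdt(N_i)\leq \min\{i+1,\ k-i-1,\ r,\ k-r\}.$$
In particular, all the $N_i$ are balanced if $g\equiv 0,1$ or $2 \pmod k$.
\end{theorem*}

The value $i+1$ is attained for every $i$ (see Proposition \ref{PROP:sharp}). We do not determine the splitting types of the higher bundles in general.
\medskip

We use two degenerations. In Section \ref{SEC:cycles} we compute all the $N_i$ for a cover whose sheets are $k$ copies of $\bP^1$ arranged in a cycle. This builds on an idea of Bujokas and Patel, who treated the case $g\equiv 1\pmod k$ by taking hyperplane sections of a fixed elliptic normal curve. We replace that curve by a polygon, which can be twisted by a torus. As a result $N_1$ has summands of at most three degrees, and only one multiplicity remains unknown.

That multiplicity is read off from the quadrics containing the image of $C$ under $|\omega_C\otimes f^*\cO(-q)|$, for a suitable $q$. In Section \ref{SEC:quadrics} we count these quadrics by induction on $k$, attaching one rational sheet at a time (Theorem \ref{THM:quadrics}). Attaching rational curves is a classical method in maximal rank problems (see \cite{BE87,Lar17}), and we compute the limit in the spirit of \cite{EH86}. When $q=1$ and $\rho\geq 0$, the count is a case of the maximal rank theorem for general curves (see \cite{JP16,Lar17}). When $\rho<0$ the curve is special in moduli, and that theorem does not apply. In Section \ref{SEC:splitting} we put the two results together.

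\section{Notation and preliminary facts}

\subsection{Nodal covers}
We work over $\bC$, and we fix an affine coordinate $z$ on $\bP^1=\bC\cup\{\infty\}$. Simply branched covers of $\bP^1$ of degree $k\geq 3$ by smooth connected curves of genus $g$ are parametrized by an irreducible variety, the Hurwitz space (see \cite{Ful69}). The expression \emph{general cover} refers to this variety.

By a \emph{nodal cover} we mean a finite morphism $f\colon X\to\bP^1$ from a connected nodal curve, such that:
\begin{itemize}
\item the induced map $\tilde f$ on the normalization is simply branched;
\item the nodes lie over distinct points $z_1,\dots,z_n\in\bC$, which are not branch points of $\tilde f$.
\end{itemize}
Its genus is the arithmetic genus of $X$. We will need the following explicit form of the standard smoothing.

\begin{lemma}
\label{LEM:smoothing}
Let $f\colon X\to \bP^1$ be a nodal cover and let $\tau_1,\dots,\tau_n\in\bC^*$. There exist a disc $\Delta$ with coordinate $\epsilon$, a complex manifold $\cX$ and a finite flat map $\cX\to\bP^1\times\Delta$ with the following properties:
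\begin{enumerate}[(a)]
\item the fibre over $\epsilon=0$ is $f$;
\item for $\epsilon\neq 0$ the fibre $X_\epsilon\to \bP^1$ is a smooth simply branched cover, with the same degree and genus as $f$;
\item near the node over $z_e$ there are coordinates $\xi,\eta$ on $\cX$ such that $\xi\eta=\tau_e\epsilon$ and $z=z_e+\xi+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega_e$ be a small disc around $z_e$. The connected component $V_e$ of $f^{-1}(\Omega_e)$ containing the node is isomorphic to $\{\xi\eta=0\}$, mapped to $\Omega_e$ by $z_e+\xi+\eta$. Consider
$$V_e'=\{(\xi,\eta,\epsilon)\ |\ \xi\eta=\tau_e\epsilon,\ z_e+\xi+\eta\in\Omega_e,\ \epsilon\in \Delta\}.$$
This is a double cover of $\Omega_e\times\Delta$ branched along $(z-z_e)^2=4\tau_e\epsilon$. For $\Delta$ small it consists of two disjoint sheets near $\partial\Omega_e\times\Delta$. Hence, in $X\times\Delta$, we can replace $V_e\times \Delta$ by $V_e'$. Doing this for all $e$ gives $\cX$.
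\end{proof}

\subsection{Syzygy bundles}
Let $f\colon X\to\bP^1$ be a nodal cover, possibly smooth, of degree $k\geq3$ and genus $g$. Let $\omega_f=\omega_X\otimes f^*\cO(2)$ be the relative dualizing sheaf and let $\cE$ be the kernel of the trace map, so that
\begin{equation}
\label{EQ:trace}
0\to \cE\to f_*\omega_f\to\cO\to 0.
\end{equation}
The bundle $\cE$ has rank $k-1$ and degree $g+k-1$. We write $\bP(\cE)=\Proj\Sym\cE$. We use the following part of the structure theorem for Gorenstein covers.

\begin{theorem}[\cite{CE96}]
\label{THM:CE}
The map $f^*\cE\to\omega_f$ is surjective and defines a closed embedding $X\subset\bP(\cE)$. Each fibre of $f$ becomes an arithmetically Gorenstein subscheme of $\bP^{k-2}$ with Hilbert function $1,k-1,k,k,\dots$, whose graded Betti numbers depend only on $k$.
\end{theorem}

For $i\geq 1$, the \emph{syzygy bundle} $N_i$ is the middle homology of the Koszul complex
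\begin{equation}
\label{EQ:koszul}
\textstyle\bigwedge^{i+1}\cE\to\bigwedge^{i}\cE\otimes\cE\to\bigwedge^{i-1}\cE\otimes f_*\omega_f^{\otimes 2}.
\end{equation}
By Theorem \ref{THM:CE} these maps have constant rank. So $N_i$ is a vector bundle, whose fibre is the part of degree $i+1$ of $\Tor_i$ of the homogeneous coordinate ring of the fibre of $f$. For the same reason, the construction can be made in families and commutes with base change. Some authors use $\omega_X$ in place of $\omega_f$; this twists $N_i$ by a line bundle and does not change its width.

For $i=1$ we have an exact sequence
$$0\to N_1\to\Sym^2\cE\to f_*\omega_f^{\otimes 2}\to 0.$$
Since $f_*\omega_f^{\otimes 2}$ has rank $k$ and degree $3(g+k-1)$, we get
\begin{equation}
\label{EQ:rkdeg}
\rk N_1=\frac{k(k-3)}{2}\qquad\mbox{and}\qquad\deg N_1=(k-3)(g+k-1).
\end{equation}
In particular $N_1=0$ when $k=3$.

\begin{lemma}
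\label{LEM:semicont}
Assume that, for some nodal cover of degree $k$ and genus $g$, all the summands of $N_i$ have degree in the interval $[m,m']$. Then the same holds for a general cover of degree $k$ and genus $g$. The analogous statement is true for $\cE$.
\end{lemma}

\begin{proof}
The condition is $h^1(N_i(-m-1))=h^0(N_i(-m'-1))=0$. By semicontinuity it passes to the nearby fibres of the family in Lemma \ref{LEM:smoothing}. So it defines a non-empty open subset of the Hurwitz space.
\end{proof}

\section{Syzygy bundles on cycles of rational curves}
\label{SEC:cycles}

In this section the index $e$ runs over $\bZ/k\bZ$, with $k\geq 3$. For a non-empty subset $T\subseteq\bZ/k\bZ$, let $c(T)$ be the number of connected components of the subgraph that $T$ induces in the $k$-cycle.

\begin{proposition}
\label{PROP:cycle}
Let $d_1,\dots,d_k$ be non-negative integers, at most one of which is zero. There exists a nodal cover of degree $k$ and genus $\sum d_e-k+1$ with an exact sequence
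$$0\to\cO\to\bigoplus_e\cO(d_e)\to\cE\to0,$$
in which all the components of the first map are non-zero, and such that
$$N_i\simeq\bigoplus_{|T|=i+1}\cO\Big(\sum_{e\in T}d_e\Big)^{\oplus (c(T)-1)}\qquad\mbox{for } 1\leq i\leq k-3.$$
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_k$ be coordinates on $\bP^{k-1}$, and let $\Pi$ be the polygon formed by the $k$ lines joining consecutive coordinate points. Its homogeneous coordinate ring $B$ is the Stanley--Reisner ring of the $k$-cycle. Set $\cW=\bigoplus\cO(d_e)$. As $\Pi$ is invariant under the diagonal torus, it defines a locally trivial bundle of polygons $\pi\colon Y\to\bP^1$ inside $\bP(\cW)$, and $B$ defines a graded quotient $\cB$ of $\Sym\cW$.
\vspace{2mm}

{\bf Step (A)} We construct the cover. Choose non-zero sections $h_e\in H^0(\cO(d_e))$ whose zeros are simple, lie in $\bC$ and are all distinct. They define a nowhere vanishing section $h$ of $\cW$, that is, a relative linear form $\sum h_ex_e$. Let $X\subset Y$ be its zero scheme and let $f=\pi|_X$.

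Over any point of $\bP^1$ at most one $h_e$ vanishes, so the hyperplane $h=0$ contains no side of $\Pi$. As $B$ is reduced, $h$ is a non-zero-divisor on every fibre of $\cB$. Thus $f$ is finite and flat of degree $k$. The curve $X$ is the union of the $k$ sections
$$\{h_ex_e+h_{e+1}x_{e+1}=0\},$$
one on each side. Two of them meet only at a common vertex, and at the $e$-th vertex this happens exactly over the zeros of $h_e$. In the chart $x_e=1$ the equations of $X$ are
$$x_{e-1}x_{e+1}=0,\qquad h_e(z)+h_{e-1}(z)x_{e-1}+h_{e+1}(z)x_{e+1}=0.$$
Since the zeros of $h_e$ are simple, near such a point the second equation can be solved for $z$. So the point is a node. Hence $X$ is connected, it has $k$ rational components and $\sum d_e$ nodes, and $f$ is a nodal cover of the required genus.
\vspace{2mm}

{\bf Step (B)} We identify the embedding of Theorem \ref{THM:CE}. The dualizing sheaf of $\Pi$ is generated by the form which equals $d\log(x_{e+1}/x_e)$ on the $e$-th side. This form is invariant under the torus, so $\omega_{\pi}\simeq\cO_Y$. By adjunction $\omega_f\simeq\cO_X(1)$. Pushing forward the sequence $0\to\omega_\pi\to\omega_\pi(X)\to\omega_f\to0$ we obtain
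$$0\to\cO\xrightarrow{\ h\ }\cW\to f_*\omega_f\to R^1\pi_*\omega_\pi\simeq\cO\to0,$$
where the last map is the trace. So $\cE=\cW/h\cO$, and the inclusion of $X$ in $\bP(\cE)=\{h=0\}\subset \bP(\cW)$ is the canonical one.
\vspace{2mm}

{\bf Step (C)} We compute the syzygies. The ring $B$ is Cohen--Macaulay of dimension two, by Reisner's criterion. Hence each fibre of $\cB/h\cB$ is Cohen--Macaulay of dimension one, and so it is the homogeneous coordinate ring of the corresponding fibre of $f$.

The minimal free resolution of $B$ is $\bZ^k$-graded. It therefore induces a resolution of $\cB$ over $\Sym\cW$, in which a generator of multidegree $(l_1,\dots,l_k)$ is replaced by $\cO(\sum l_ed_e)$. As $h$ is a non-zero-divisor on the fibres, reduction modulo $h$ gives a resolution of $\cB/h\cB$ over $\Sym\cE$ which is minimal on each fibre. So $N_i$ is obtained from $\Tor_i(B,\bC)_{i+1}$ by this replacement. By Hochster's formula, this space is concentrated in the squarefree multidegrees $T$ with $|T|=i+1$, and in multidegree $T$ it has dimension $c(T)-1$. For both results on Stanley--Reisner rings see \cite[Chapter 5]{MS05}.
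\end{proof}

\begin{remark}
\label{REM:ballico}
\rm
Take $d_k=0$, and let $d_1,\dots,d_{k-1}$ be positive, as equal as possible, with sum $g+k-1$. Then $\cE\simeq\bigoplus_{e<k}\cO(d_e)$. With Lemma \ref{LEM:semicont}, this recovers Ballico's theorem \cite{Bal89}: $\cE$ is balanced for a general cover of any degree $k\geq 3$ and any genus.
\end{remark}

\begin{theorem}
\label{THM:width}
Let $k\geq4$ and $g\geq 0$, and write $g+k-1=jk+r$ with $0\leq r\leq k-1$. For a general cover of degree $k$ and genus $g$, and for $1\leq i\leq k-3$, every summand $\cO(n)$ of $N_i$ satisfies
\begin{equation}
\label{EQ:interval}
\max\{0,\ i+1-k+r\}\leq n-(i+1)j\leq\min\{i+1,\ r\}.
\end{equation}
Hence $\wdt(N_i)\leq\min\{i+1,\ k-i-1,\ r,\ k-r\}$. In particular, all the $N_i$ are balanced if $g\equiv0,1$ or $2\pmod k$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{PROP:cycle} with $r$ of the $d_e$ equal to $j+1$ and the others equal to $j$. This is allowed, because $j=0$ forces $r=k-1$. If $|T|=i+1$, then $\sum_{e\in T}d_e-(i+1)j$ is the number of $e\in T$ with $d_e=j+1$. This number satisfies the bounds in \eqref{EQ:interval}. Lemma \ref{LEM:semicont} transfers them to the general cover. The difference between the two bounds is the stated minimum, which is at most $1$ for $r\in\{0,1,k-1\}$.
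\end{proof}

\begin{remark}
\rm
If $\rho\geq0$ and $g\geq k+1$, then $j=2$ and $r=g-k-1$. So Theorem \ref{THM:width} gives $\wdt(N_i)\leq\min\{i+1,\ g-k-1\}$, which is the inequality conjectured by Bopp and Hoff.
\end{remark}

\section{Quadrics and residual linear series}
\label{SEC:quadrics}

Throughout this section we fix integers $q\geq0$ and $a\geq2$, and we let the degree $k\geq3$ vary. We do not assume $a\leq k-2$. Let $f\colon C\to\bP^1$ be a general cover of degree $k$ and genus
$$g=q(k-1)+a.$$
Let $F$ be the fibre of $f$ over $\infty$. We set
$$D=\omega_C(-qF),\qquad A=H^0(D),\qquad U=H^0(D(-F)),\qquad u_k=\max\{0,\ a-k+1\}.$$
Our goal is to compute the dimension of
$$I=I(C)=\ker\big(\Sym^2A\to H^0(D^{\otimes2})\big).$$

Let $C^\circ\subset C$ be the union of the unramified fibres over points of $\bC$. We identify a form $\alpha\in A$ with the function $\alpha/dz$ on $C^\circ$. In the same way, we view $Q\in\Sym^2A$ as a symmetric function on $C^\circ\times C^\circ$, by the rule
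$$(\alpha\cdot\beta)(x,y)=\alpha(x)\beta(y)+\beta(x)\alpha(y).$$
Thus $Q\in I$ if and only if $Q(x,x)=0$ for all $x$. Consider the subspace
$$J=\{Q\in\Sym^2A\ |\ Q(x,y)=0\mbox{ whenever }z(x)=z(y)\}\subseteq I.$$
Geometrically, it consists of the quadrics containing the spans of the fibres of $f$.

\begin{lemma}
\label{LEM:scroll}
With the above notation, the following facts hold.
\begin{enumerate}[(a)]
\item $\dim A=a$ and $\dim U=u_k$.
\item $I/J\simeq H^0(N_1(-2q-4))$.
\item There is an isomorphism $\bigwedge^2U\to J$ sending $\phi\wedge\psi$ to the function
$$\big(z(x)-z(y)\big)\big(\phi(x)\psi(y)-\psi(x)\phi(y)\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cG=\cE(-q-2)$. It is a subbundle of $f_*D$ of rank $k-1$ and degree $a-k+1$. By \eqref{EQ:trace} we have $A=H^0(\cG)$ and $U=H^0(\cG(-1))$. By Remark \ref{REM:ballico}, $\cG$ is balanced. So it is globally generated if $a\geq k-1$, and it is isomorphic to $\cO^a\oplus\cO(-1)^{k-1-a}$ otherwise. This gives (a).

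In both cases the natural map $\sigma\colon\Sym^2A\to H^0(\Sym^2\cG)$ is surjective. In the second case it is an isomorphism. In the first case its kernel has dimension
$$\binom{u_k+k}{2}-\binom k2-ku_k=\binom{u_k}{2}.$$
The evaluations at the $k$ points of an unramified fibre span the dual of the corresponding fibre of $\cG$. Hence $\ker\sigma=J$. Since $N_1(-2q-4)$ is the kernel of $\Sym^2\cG\to f_*D^{\otimes2}$, we get (b).

Finally, $U$ and $zU$ are contained in $A$, and the function in (c) is the one attached to $(z\phi)\cdot\psi-\phi\cdot(z\psi)$. The resulting map $\bigwedge^2U\to J$ is injective, because a non-zero element of $U\otimes U$ is a non-zero function on $C^\circ\times C^\circ$. The two spaces have the same dimension, which proves (c).
\end{proof}

\subsection{Raising the degree via reducible covers}

Let $Z_n$ be the irreducible variety of the tuples $p=(p_1,\dots,p_n)\in(C^\circ)^n$ for which the numbers $z_e=z(p_e)$ are distinct. For $(p,t)\in Z_n\times\bC^n$ we define a linear map
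\begin{equation}
\label{EQ:Phi}
\Phi_{p,t}\colon I\to\bC^n,\qquad \Phi_{p,t}(Q)_e=\sum_{e'\neq e}\frac{t_{e'}\,Q(p_e,p_{e'})}{z_e-z_{e'}}.
\end{equation}
The next proposition shows that these are the conditions imposed on $I$ by a new sheet.

\begin{proposition}
\label{PROP:sheet}
Let $p\in Z_{q+1}$ and $t\in(\bC^*)^{q+1}$. If $C'\to\bP^1$ is a general cover of degree $k+1$ and genus $qk+a$, then
$$\dim I(C')\leq\dim\ker\Phi_{p,t}.$$
\end{proposition}

\begin{proof}
Let $R$ be a copy of $\bP^1$, mapped to $\bP^1$ by the identity. Glue $z_e\in R$ to $p_e\in C$ for $e=1,\dots,q+1$. We obtain a nodal cover $X_0=C\cup R$ of degree $k+1$ and genus $g+q=qk+a$. Set
$$v(z)=\prod_{e=1}^{q+1}(z-z_e)\qquad\mbox{and}\qquad\tau_e=-t_e/v'(z_e).$$
Let $\pi\colon\cX\to\Delta$ be the smoothing given by Lemma \ref{LEM:smoothing} for these $\tau_e$. At each node we name the coordinates so that $C=\{\eta=0\}$ and $R=\{\xi=0\}$. Let $\cD=\omega_{\cX/\Delta}(-qF_\cX)$, where $F_\cX$ is the pull-back of $\infty\in \bP^1$.
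\vspace{2mm}

{\bf Claim (a)}: after shrinking $\Delta$, the sheaf $\pi_*\cD$ is free of rank $a$, it commutes with base change, and its fibre at $0$ is $A$.
\vspace{2mm}

The degree of $\cD$ on $R$ is $(q+1)-2-q=-1$. So a section of $\cD|_{X_0}$ vanishes on $R$, and therefore it has no poles on $C$. This shows that $H^0(\cD|_{X_0})=A$. For $\epsilon\neq0$, let $\cE_\epsilon$ be the bundle attached to $X_\epsilon$ by \eqref{EQ:trace}. Then
$$h^0(\cD|_{X_\epsilon})\geq\chi(\cE_\epsilon(-q-2))=a.$$
By semicontinuity $h^0$ is constant near $0$, and the claim follows from Grauert's theorem.
\vspace{2mm}

Let $\tilde\alpha\in H^0(\cX,\cD)$ be an extension of $\alpha\in A$. It vanishes along $R$, so $\tilde\alpha/\epsilon$ restricts to a holomorphic form $\alpha^R$ on $R\setminus\{z_1,\dots,z_{q+1}\}$.
\vspace{2mm}

{\bf Claim (b)}: we have
\begin{equation}
\label{EQ:aspect}
\alpha^R=\frac{dz}{v(z)}\sum_{e=1}^{q+1}\frac{t_e\,\alpha(p_e)}{z-z_e}.
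\end{equation}

Near the $e$-th node, $\omega_{\cX/\Delta}$ is generated by $d\xi/\xi=-d\eta/\eta$. Since $\tilde\alpha$ vanishes along $R$, we can write $\tilde\alpha=\xi\,G(\xi,\eta)\,d\xi/\xi$ with $G$ holomorphic. Restricting to $C$, where $\xi=z-z_e$, gives $G(0,0)=\alpha(p_e)$. From $\xi=\tau_e\epsilon/\eta$ we obtain
$$\alpha^R=-\tau_e\,G(0,\eta)\,\frac{d\eta}{\eta^2},\qquad\mbox{where }\eta=z-z_e\mbox{ on }R.$$
So $\alpha^R=P(z)\,dz/v(z)^2$ for a polynomial $P$ with
$$P(z_e)=-\tau_e\,\alpha(p_e)\,v'(z_e)^2=t_e\,\alpha(p_e)\,v'(z_e).$$
Moreover, $\alpha^R$ vanishes to order at least $q$ at $\infty$, so $\deg P\leq q<\deg v$. The partial fraction expansion of $P/v$ is now \eqref{EQ:aspect}.
\vspace{2mm}

The kernel of $\Sym^2\pi_*\cD\to\pi_*\cD^{\otimes2}$ is a subbundle of $\Sym^2\pi_*\cD$, because the target is torsion free. Its rank is $\dim I(X_\epsilon)$ for small $\epsilon\neq0$. Let $Q\in\Sym^2A$ be an element of its fibre at $0$. Then $Q$ is the value at $\epsilon=0$ of a quadratic relation among the sections $\tilde\alpha$, with coefficients holomorphic in $\epsilon$. Restricting this relation to $C$ shows that $Q\in I$. Dividing it by $\epsilon^2$ and restricting to $R$, we get from \eqref{EQ:aspect} that
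$$\sum_{e,e'}\frac{t_et_{e'}\,Q(p_e,p_{e'})}{(z-z_e)(z-z_{e'})}=0.$$
The terms with $e=e'$ vanish, and the residue at $z_e$ is $2t_e\Phi_{p,t}(Q)_e$. Hence $Q\in\ker\Phi_{p,t}$, so that $\dim I(X_\epsilon)\leq\dim\ker\Phi_{p,t}$.

The covers with $h^0(D)=a$ form an open subset of the Hurwitz space, which contains $X_\epsilon$. On this subset $\dim I$ is upper semicontinuous, and the statement follows.
\end{proof}

It remains to estimate the rank of $\Phi_{p,t}$. We do this for an arbitrary number $n$ of points, so that we can add them one at a time.

\begin{proposition}
\label{PROP:rank}
Let $M=\dim(I/J)+u_{k+1}$. For every $n\geq1$ and general $(p,t)\in Z_n\times\bC^n$, we have
$$\rk\Phi_{p,t}\geq\min\{n-1,\ M\}.$$
\end{proposition}

\begin{proof}
Consider the auxiliary linear map
$$\Psi_{p,t}\colon I\to\bC(C),\qquad\Psi_{p,t}(Q)(x)=\sum_{e=1}^n\frac{t_e\,Q(x,p_e)}{z(x)-z_e}.$$

{\bf Claim}: for general $(p,t)$ we have $\rk\Psi_{p,t}\geq\min\{n,\ M\}$.
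\vspace{2mm}

The rank is lower semicontinuous, so it is enough to find one such pair. Set
$$I_p=\{Q\in I\ |\ Q(x,p_e)=0\mbox{ for all }e\mbox{ and all }x\in f^{-1}(z_e)\}\supseteq J.$$
If $Q\notin J$, then for a general $y\in C^\circ$ there is a point $x$ in the fibre of $y$ with $Q(x,y)\neq0$. So we can choose $p_1,\dots,p_n$ successively in such a way that each of them imposes at least one new condition, until only $J$ is left. With this choice, $I_p$ has codimension at least $\min\{n,\ \dim(I/J)\}$ in $I$.

Take all the $t_e$ non-zero. At a point $x\in f^{-1}(z_e)$, only the $e$-th term of $\Psi_{p,t}(Q)$ can have a pole, and it does have one unless $Q(x,p_e)=0$. Therefore $\ker\Psi_{p,t}\subseteq I_p$.

On $J\simeq\bigwedge^2U$, Lemma \ref{LEM:scroll}(c) gives
$$\Psi_{p,t}(\phi\wedge\psi)=\ell(\psi)\phi-\ell(\phi)\psi,\qquad\mbox{where }\ell(\phi)=\sum_et_e\,\phi(p_e).$$
If $U\neq0$, the functional $\ell$ is non-zero for $p_1$ and $t$ general, and contraction with $\ell$ has rank $u_k-1$. So in all cases $\Psi_{p,t}|_J$ has rank $u_{k+1}$. It follows that $\ker\Psi_{p,t}$ has codimension at least $u_{k+1}$ in $I_p$. Adding up,
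$$\rk\Psi_{p,t}\geq\min\{n,\ \dim(I/J)\}+u_{k+1}\geq\min\{n,\ M\},$$
which proves the claim.
\vspace{2mm}

Let $\nu_n$ be the maximal rank of $\Phi_{p,t}$ on $Z_n\times\bC^n$; it is attained on a dense open subset. Fix a general $(p,t)$. We add a point $p_{n+1}$ with weight zero, that is, we set $p'=(p,p_{n+1})$ and $t'=(t,0)$. By \eqref{EQ:Phi},
$$\Phi_{p',t'}(Q)=\big(\Phi_{p,t}(Q),\ \Psi_{p,t}(Q)(p_{n+1})\big).$$
In particular $\nu_{n+1}\geq\nu_n$. Suppose that $\nu_n<\min\{n,M\}$. By the claim, $\ker\Phi_{p,t}$ has larger dimension than $\ker\Psi_{p,t}$, so it contains an element $Q$ with $\Psi_{p,t}(Q)\neq0$. Choosing $p_{n+1}$ outside the zeros of this function, we get $\nu_{n+1}\geq\nu_n+1$. Hence in all cases
$$\nu_{n+1}\geq\min\{\nu_n+1,\ n,\ M\}.$$
Since $\nu_1=0$, the statement follows by induction on $n$.
\end{proof}

We can now prove that the number of quadrics is the smallest one allowed by Riemann--Roch and by the presence of $J$.

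\begin{theorem}
\label{THM:quadrics}
Let $q\geq0$, $a\geq2$ and $k\geq3$. For a general cover of degree $k$ and genus $q(k-1)+a$ we have
$$\dim I=\max\left\{\binom{u_k}{2},\ \binom{a-2}{2}-q(k-3)\right\}.$$
\end{theorem}

\begin{proof}
Let $\iota_k$ be the dimension of $I$ for a general cover of degree $k$, and set
$$\beta_k=\binom{u_k}{2},\qquad\gamma_k=\binom{a-2}{2}-q(k-3).$$
We have
\begin{equation}
\label{EQ:steps}
\beta_3=\gamma_3,\qquad\beta_{k+1}=\beta_k-u_{k+1},\qquad\gamma_{k+1}=\gamma_k-q.
\end{equation}

We first prove that $\iota_k\leq\max\{\beta_k,\gamma_k\}$, by induction on $k$. For $k=3$ we have $N_1=0$, so $\iota_3=\beta_3$ by Lemma \ref{LEM:scroll}. In general, the same lemma shows that the number $M$ of Proposition \ref{PROP:rank} equals $\iota_k-\beta_{k+1}$. So Propositions \ref{PROP:sheet} and \ref{PROP:rank}, with $n=q+1$, give
\begin{equation}
\label{EQ:recursion}
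\iota_{k+1}\leq\iota_k-\min\{q,\ \iota_k-\beta_{k+1}\}=\max\{\iota_k-q,\ \beta_{k+1}\}.
\end{equation}
If $\gamma_k\geq\beta_k$, then $\iota_k-q\leq\gamma_{k+1}$. If $\gamma_k<\beta_k$, then by \eqref{EQ:steps} we have $u_l<q$ for some $l\leq k$. The sequence $u_l$ is non-increasing, so $u_{k+1}<q$, and $\iota_k-q\leq\beta_k-q\leq\beta_{k+1}$. In both cases \eqref{EQ:recursion} completes the induction.
\vspace{2mm}

We now prove the opposite inequality. We have $\iota_k\geq\dim J=\beta_k$. If $a\leq q+1$, then $u_l\leq a-2<q$ for all $l\geq3$. So $\gamma_k\leq\beta_k$ by \eqref{EQ:steps}, and we are done. If $a\geq q+2$, then $\deg D=g+a-q-2\geq g$. Hence $D^{\otimes2}$ is non-special, and
\begin{equation}
\label{EQ:RR}
h^0(D^{\otimes2})=q(k-3)+3a-3.
\end{equation}
Therefore $\iota_k\geq\binom{a+1}{2}-q(k-3)-(3a-3)=\gamma_k$.
\end{proof}

\section{Generic splitting types}
\label{SEC:splitting}

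Theorems \ref{THM:width} and \ref{THM:quadrics} together determine the bundle of quadrics.

\begin{theorem}
\label{THM:main}
Let $k\geq4$ and $g\geq2$, and write $g=q(k-1)+a$ with $0\leq a\leq k-2$. The bundle $N_1$ of a general cover of degree $k$ and genus $g$ is unbalanced if and only if
\begin{equation}
\label{EQ:criterion}
a\geq4\qquad\mbox{and}\qquad\binom{a-2}{2}>q(k-3).
\end{equation}
In this case $N_1\simeq\cO(2q+2)^{m_0}\oplus\cO(2q+3)^{m_1}\oplus\cO(2q+4)^{m_2}$, where
$$m_0=\binom{k-a}{2},\qquad m_2=\binom{a-2}{2}-q(k-3),\qquad m_1=\frac{k(k-3)}{2}-m_0-m_2.$$
\end{theorem}

\begin{proof}
Write $g+k-1=jk+r$ with $0\leq r\leq k-1$. By Theorem \ref{THM:width},
$$N_1\simeq\cO(2j)^{m_0}\oplus\cO(2j+1)^{m_1}\oplus\cO(2j+2)^{m_2}$$
for some $m_0,m_1,m_2\geq 0$. This bundle is unbalanced exactly when $m_0$ and $m_2$ are both positive. By \eqref{EQ:rkdeg},
\begin{equation}
\label{EQ:difference}
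m_2-m_0=\deg N_1(-2j-1)=\delta,\qquad\mbox{where }\delta=\frac{(k-3)(2r-k)}{2}.
\end{equation}

Set $q'=j-1$ and $a'=j+r$. Then $g=q'(k-1)+a'$, and $g\geq2$ implies $q'\geq0$ and $a'\geq2$. Since $m_2=h^0(N_1(-2q'-4))$, Lemma \ref{LEM:scroll} and Theorem \ref{THM:quadrics} give
\begin{equation}
\label{EQ:m2}
m_2=\max\left\{0,\ \binom{a'-2}{2}-q'(k-3)-\binom{u}{2}\right\},\qquad u=\max\{0,\ a'-k+1\}.
\end{equation}
A direct computation shows that
\begin{equation}
\label{EQ:identity}
\binom{a'-2}{2}-q'(k-3)=\delta+\frac{(a'-k+1)(a'-k)}{2}.
\end{equation}

Assume first that $a'\geq k-1$. Then $m_2=\max\{0,\delta\}$ by \eqref{EQ:m2} and \eqref{EQ:identity}. By \eqref{EQ:difference}, one of $m_0$ and $m_2$ vanishes, so $N_1$ is balanced.

Assume now that $a'\leq k-2$. Then $(q',a')=(q,a)$ and $u=0$. If \eqref{EQ:criterion} fails, then $m_2=0$ and $N_1$ is balanced. If it holds, then $m_2=\binom{a-2}{2}-q(k-3)>0$, and \eqref{EQ:difference} and \eqref{EQ:identity} give $m_0=\binom{k-a}{2}>0$.

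It remains to check that \eqref{EQ:criterion} can hold only in the second case. It implies $q(k-3)<(a-2)(k-3)$, so $q<a-2$. Then
$$g+k-1=(q+1)k+(a-q-1)\qquad\mbox{with }0\leq a-q-1<k,$$
and therefore $a'=a\leq k-2$.
\end{proof}

\begin{corollary}
\label{COR:threshold}
Let $k\geq4$ and $g\geq2$, and set $g_0=(\lfloor k/2\rfloor-2)(k-1)$. For a general cover of degree $k$ and genus $g$, the following facts hold.
\begin{enumerate}[(a)]
\item $N_1$ is balanced if $g\geq g_0$. If $k\geq6$, it is unbalanced for $g=g_0-1$.
\item $N_1$ is balanced for all the genera with $\rho\leq0$ if and only if $k\leq9$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $k\leq5$, condition \eqref{EQ:criterion} never holds. Let $k\geq6$ and fix $q$. If \eqref{EQ:criterion} holds for some $a$, then it holds for $a=k-2$. Since
$$\binom{k-4}{2}=\frac{(k-3)(k-6)}{2}+1,$$
this happens if and only if $q\leq\lfloor k/2\rfloor-3$. So the largest genus for which $N_1$ is unbalanced is $g_0-1$, which proves (a). For (b), observe that $\rho\leq0$ is equivalent to $q\geq2$.
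\end{proof}

\begin{example}
\rm
For $(k,g)=(6,4)$ we get $N_1\simeq\cO(2)\oplus\cO(3)^7\oplus\cO(4)$; this is the unbalanced case noticed in \cite[Example 2.3]{BP}. For $q=1$ we have $a=k-1-\rho$, and \eqref{EQ:criterion} becomes the criterion of Bopp and Hoff quoted in the Introduction. The first unbalanced case with $\rho\leq0$ is $(k,g)=(10,26)$, where $\rho=-8$. Here $|\omega_C(-2F)|$ maps the curve to $\bP^7$, the image lies on exactly one quadric, and
$$N_1\simeq\cO(6)\oplus\cO(7)^{33}\oplus\cO(8).$$
\end{example}

Next we show that the term $i+1$ in Theorem \ref{THM:width} cannot be lowered.

\begin{proposition}
\label{PROP:sharp}
Fix $i\geq1$ and $q\geq0$. Let $k$ be large enough, and set $a=\lfloor k/2\rfloor$ and $g=q(k-1)+a$. Then $\wdt(N_i)=i+1$ for a general cover of degree $k$ and genus $g$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{SEC:quadrics}. We have $\cG=\cE(-q-2)\simeq\cO^a\oplus\cO(-1)^{k-1-a}$. Consider the Schur functor $\bS V=(\bigwedge^iV\otimes V)/\bigwedge^{i+1}V$, which has dimension $i\binom{n+1}{i+1}$ when $\dim V=n$. By \eqref{EQ:koszul}, the bundle $N=N_i(-(i+1)(q+2))$ is the kernel of a map
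$$\textstyle\bS\cG\to\bigwedge^{i-1}\cG\otimes f_*D^{\otimes2}.$$

The space $H^0(N)$ contains the kernel of $\bS A\to\bigwedge^{i-1}A\otimes H^0(D^{\otimes2})$. The dimension of the source grows like $k^{i+1}$, while that of the target is $O(k^i)$ by \eqref{EQ:RR}. So, for $k$ large, $N$ has a summand of degree at least $0$.

On the other hand, $N$ has corank $O(k^i)$ in $\bS\cG$. The quotient $\bS(\cO(-1)^{k-1-a})$ of $\bS\cG$ is a sum of copies of $\cO(-i-1)$, and its rank grows like $k^{i+1}$. So, for $k$ large, $N$ maps non-trivially to it, and hence has a summand of degree at most $-i-1$. Thus $\wdt(N_i)\geq i+1$, and equality follows from Theorem \ref{THM:width}.
\end{proof}

By Corollary \ref{COR:threshold}, a bound on the genus which guarantees that the whole resolution is balanced must be at least quadratic in $k$. We end by asking whether this is the right order.

\begin{question}
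Is there an absolute constant $c$ such that all the syzygy bundles of a general cover of degree $k$ and genus $g\geq ck^2$ are balanced?
\end{question}

\end{document}
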